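\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\eps{\varepsilon}
\def\f{{\mathbb F}}
\def\E{\mathsf E}
\DeclareMathOperator{\tr}{tr}

\title{On sums of two cosets of a multiplicative subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\it
We prove that every multiplicative subgroup $R$ of $\f_p^*$ with $2\le |R|\le p^{8/17}$ satisfies
$|R\pm R|\gg |R|^{5/3}/\log |R|$. For sums the previous exponent was $8/5$, unless $-1\in R$.
We improve the general lower bound for $|R+R|$ by a power of $|R|$ in the whole range
$|R|\le p^{5/9-\eps}$, and the method applies to the sum of any two cosets of $R$.
\end{abstract}

\section{Introduction}

Let $R$ be a subgroup of $\f_p^*$, where $p$ is a prime. The bound $|R\pm R|\gg |R|^{3/2}$ for
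$|R|\ll p^{2/3}$ is due to Heath-Brown and Konyagin \cite{HBK}. In reply to a question from \cite{CP},
Schoen and Shkredov \cite{SS} raised the exponent to $3/2+\delta(\eps)$ for
$p^{\eps}\le |R|\le p^{2/3-\eps}$. Shkredov and Vyugin \cite{SV} then obtained
\begin{equation}\label{f:SV}
    |R-R|\gg |R|^{5/3}(\log |R|)^{-1/2}\qquad\text{for } |R|\ll p^{1/2}.
\end{equation}
The theorems of \cite{SS,SV} are stated for both signs. However, the argument for the plus sign
leads to a sum over $R-R$, so it involves the size of the difference set as well. The later
literature records the exponent $5/3$ only for differences, and hence for sums when $-1\in R$;
see \cite[Section 1]{MRSS} and the recent survey in \cite[Table 1]{CCS}. For an arbitrary subgroup
with $|R|\ll p^{2/3}$ the best estimate, due to Shkredov \cite{Sh} and Hart \cite{Hart}, is
\begin{equation}\label{f:Hart}
    |R+R|\gg \min\big\{|R|^{8/5}(\log |R|)^{-3/10},\ |R|\,p^{1/3}(\log |R|)^{-1/3}\big\}.
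\end{equation}
Here we reach the exponent $5/3$ for sums, with no assumption on $R$ other than its size.

\begin{theorem}\label{t:main}
Let $R\subseteq\f_p^*$ be a multiplicative subgroup with $2\le |R|\le p^{2/3}$.
Then for every $\xi\in\f_p^*$
\begin{equation}\label{f:main}
    |R+\xi R|\gg \frac{1}{\log |R|}\,
    \min\big\{|R|^{\frac53},\ |R|^{\frac{47}{36}}p^{\frac16},\ |R|\,p^{\frac13}\big\}.
\end{equation}
Moreover,
\begin{equation}\label{f:main+}
    |R+R|\gg \frac{1}{\log |R|}\,
    \min\big\{|R|^{\frac53},\ |R|^{\frac{169}{132}}p^{\frac{2}{11}},\ |R|\,p^{\frac13}\big\}.
\end{equation}
\end{theorem}

The minimum equals $|R|^{5/3}$ for $|R|\le p^{6/13}$ in \eqref{f:main}, and for $|R|\le p^{8/17}$ in
\eqref{f:main+}. For $|R|$ of order $p^{1/2}$ the second bound gives the exponent $217/132>1.64$.
It is stronger than \eqref{f:Hart} by a power of $|R|$ whenever $|R|\le p^{5/9-\eps}$.
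For differences we remove the logarithm from \eqref{f:SV}; see Theorem \ref{t:diff}.

One would like to have \eqref{f:main} without its middle term. We do not achieve this for
$p^{6/13}<|R|<p^{6/11}$ (when $\xi=1$, for $p^{8/17}<|R|<p^{20/37}$). Nor do we pass $5/3$ on the way
to the conjectural exponent $2$. An argument that does so must use a property which general finite
fields lack: by \cite{CCS}, the field with $p^{12}$ elements is generated by a subgroup $R$ of order
about $p^6$ with $|R+R|$ of order $|R|^{5/3}$.

Let us outline the proof for $\xi=1$, ignoring logarithms. Put $n=|R|$ and $K=|R+R|/n$. Let $r(x)$ be
the number of representations of $x$ as a difference of two elements of $R$, and let
$W=\sum_{x\ne0}r(x)^{3/2}$. We count the solutions of
\begin{equation}\label{f:six}
    a_1+a_2+a_3=a_4+a_5+a_6,\qquad a_i\in R,
\end{equation}
in two ways. Grouping the variables into two sums and one difference shows that there are at least
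$nW^2/K^2$ solutions. This step is a weighted form of an inequality of Li \cite{Li}, which rests on
the Katz--Koester inclusion \cite{KK} and the third energy of \cite{SS}. Similar uses of popular sums
can be found in \cite{MRSS} and, for convex sets, in \cite{CDW}. Grouping the variables into three
differences, and applying Lewko's incidence theorem \cite{Lewko}, shows that there are at most
$n^{-1/3}W^2+n^6/p$ solutions. The new point is that the same quantity $W^2$ occurs in both estimates.
It cancels, so we get $K\ge n^{2/3}$ without any knowledge of the difference set, unless the term
$n^6/p$ dominates. In that case $W$ is small, and we exploit this with the eigenvalue method of
\cite{Sh}.

Throughout, $R$ is a subgroup of order $n$ with $2\le n\le p^{2/3}$, and $L=\log n$. Logarithms are
binary, and the constants implied by $\ll$ and $\gg$ are absolute.

\section{Previous results}

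This section recalls the incidence theorem that we need and derives from it some facts about subgroups.

For $A,B\subseteq\f_p$, the additive energy $\E(A,B)$ is the number of solutions of $a+b=a'+b'$ with
$a,a'\in A$ and $b,b'\in B$. Put
$$
    R_x=R\cap(R-x),\qquad r(x)=|R_x|,\qquad r_\xi(x)=r(x/\xi).
$$
Thus $r_\xi(x)$ counts the representations of $x$ as a difference of two elements of $\xi R$, and
\begin{equation}\label{f:energy}
    \E(A,\xi R)=\sum_{a,a'\in A}r_\xi(a-a').
\end{equation}
A set or a function is called \emph{invariant} if it is unchanged under multiplication by elements of
$R$. The function $r$ is even and invariant, and $\sum_x r(x)=n^2$. We write $r^*$ and $r_\xi^*$ for
the functions $r$ and $r_\xi$ with the value at zero replaced by $0$. Finally,
$\|f\|_s=(\sum_x|f(x)|^s)^{1/s}$.

The following is \cite[Theorem 1]{Lewko}. A similar bound was found independently by Miao and Xie
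\cite{MX}.

\begin{theorem}\label{t:ST}
The number of incidences between $u$ points and $v$ lines in $\f_p^2$ is at most
$3(uv)^{2/3}+u+v+uv/p$.
\end{theorem}

In \cite[Corollary 5.1]{SV} the next estimate is proved by Stepanov's method for
$|X||Y||Z|\ll\min\{n^5,p^3/n\}$. We need it without this restriction, because a level set of $r$ may
have about $n^2$ elements.

\begin{lemma}\label{l:sets}
Let $X,Y,Z\subseteq\f_p^*$ be invariant sets. The number $N(X,Y,Z)$ of solutions of $x+y=z$ with
$x\in X$, $y\in Y$, $z\in Z$ satisfies
$$
    N(X,Y,Z)\ll n^{-1/3}(|X||Y||Z|)^{2/3}+\frac{|X||Y||Z|}{p}.
$$
\end{lemma}

\begin{proof}
Write $N=N(X,Y,Z)$ and $\Pi=|X||Y||Z|$. We may assume that the sets are nonempty, so that each has at
least $n$ elements. After permuting them and changing signs, we may also assume that $Y$ is the
largest. The points of $X\times Z$ and the $n|Y|$ lines $z=\rho x+y$, where $\rho\in R$ and $y\in Y$,
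form exactly $nN$ incidences. Since $|X||Z|\le\Pi^{2/3}$, Theorem \ref{t:ST} gives
$$
    N\ll n^{-1/3}\Pi^{2/3}+\Pi/p+|Y|.
$$
If $N\ll|Y|$, then the trivial bound $N\le|X||Z|$ yields
$N\ll|Y|^{2/3}(|X||Z|)^{1/3}\le n^{-2/3}\Pi^{2/3}$.
\end{proof}

\begin{corollary}\label{c:functions}
Let $f,g,h$ be invariant functions on $\f_p$ that vanish at zero and take values in
$\{0\}\cup[1,n^2]$. Then
$$
    \sum_{x,y}f(x)g(y)h(x+y)\ll
    n^{-1/3}L\,\|f\|_{3/2}\|g\|_{3/2}\|h\|_{3/2}+\frac{\|f\|_1\|g\|_1\|h\|_1}{p}.
$$
\end{corollary}

\begin{proof}
There are $O(L)$ nonempty sets $X_j=\{x:2^j\le f(x)<2^{j+1}\}$, and they are invariant. We have
$\sum_j2^j|X_j|\le\|f\|_1$, and H\"older's inequality gives
$\sum_j2^j|X_j|^{2/3}\ll L^{1/3}\|f\|_{3/2}$. Decompose $g$ and $h$ in the same way and apply
Lemma \ref{l:sets} to each triple of level sets.
\end{proof}

The bounds in the next corollary are known \cite{HBK,SS}. We include the short deduction.

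\begin{corollary}\label{c:levels}
For every $\tau>0$,
\begin{equation}\label{f:levels}
    |\{x\ne0:r(x)\ge\tau\}|\ll n^3\tau^{-3}.
\end{equation}
Furthermore,
\begin{equation}\label{f:moments}
    \max_{x\ne0}r(x)\ll n^{2/3},\qquad \sum_xr(x)^2\ll n^{5/2},\qquad \sum_xr(x)^3\ll n^3L.
\end{equation}
\end{corollary}

\begin{proof}
Let $D$ be the set in \eqref{f:levels}. By Lemma \ref{l:sets},
$$
    \tau|D|\le N(R,D,R)\ll n|D|^{2/3}+n^2|D|/p.
$$
So either \eqref{f:levels} holds or $\tau\ll n^2/p\le n^{1/2}$. In the second case \eqref{f:levels}
follows from $|D|\le n^2/\tau$. A nonempty $D$ has at least $n$ elements, which gives the first bound
in \eqref{f:moments}. The other two follow by dyadic summation. For the second moment, note that the
$x$ with $r(x)\le n^{1/2}$ contribute at most $n^{5/2}$.
\end{proof}

We also need the standard bound for collinear triples.

\begin{lemma}\label{l:collinear}
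Let $A\subseteq\f_p$ with $1\le|A|\le p^{1/2}$, and let $i(\ell)$ be the number of points of
$A\times A$ on a line $\ell$. Then
$$
    \sum_{\ell\,:\,i(\ell)\ge2}i(\ell)^3\ll|A|^4\log(2|A|).
$$
\end{lemma}

\begin{proof}
Let $v_k$ be the number of lines with $i(\ell)\ge k$, where $2\le k\le|A|$. Theorem \ref{t:ST} gives
$kv_k\le3(|A|^2v_k)^{2/3}+|A|^2+2v_k$. Hence $v_k\ll|A|^4k^{-3}$ for $k\ge4$. For $k=2,3$ this is
trivial. Now sum over dyadic values of $k$.
\end{proof}

\section{Additive combinatorics}

Fix $\xi\in\f_p^*$ and put
$$
    K=\frac{|R+\xi R|}{n},\qquad W=\sum_{x\ne0}r(x)^{3/2},\qquad q(x)=\sum_yr(y)\,r_\xi(x-y).
$$
Thus $q(x)$ is the number of solutions of $a'+b'-a-b=x$ with $a,a'\in R$ and $b,b'\in\xi R$.
For $\xi=1$ the sum $\sum_xr(x)q(x)$ counts the solutions of \eqref{f:six}.

We first show that a small sumset forces $q$ to be large on $R-R$.

\begin{lemma}\label{l:lower}
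For every $x\in\f_p$,
\begin{equation}\label{f:lower}
    n^2r(x)\le8K\big(q(x)\,\E(R_x,\xi R)\big)^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{f:E3}
    \sum_x\E(R_x,\xi R)\ll n^3L.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma(s)$ be the number of pairs $(a,b)\in R\times\xi R$ with $a+b=s$, so that
$q(x)=\sum_s\sigma(s)\sigma(s+x)$. Put $\Delta=n/(4K)$ and $P=\{s:\sigma(s)\ge\Delta\}$.
At most $\Delta|R+\xi R|=n^2/4$ pairs $(a,b)$ have their sum outside $P$. The set $P$ is invariant, so
the number of $b\in\xi R$ with $a+b\notin P$ is the same for every $a\in R$. This number is therefore
at most $n/4$.

Assume $r(x)>0$. If $a\in R_x$, then both $a$ and $a+x$ lie in $R$. Hence there are at least
$nr(x)/2$ pairs $(a,b)\in R_x\times\xi R$ with $a+b\in P$ and $a+b+x\in P$. By the Cauchy--Schwarz
inequality these pairs have at least $(nr(x)/2)^2/\E(R_x,\xi R)$ distinct sums $s=a+b$. Each such $s$
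contributes at least $\Delta^2$ to $q(x)$, and \eqref{f:lower} follows.

Two elements $a,a'\in R$ lie in $R_x$ for exactly $r(a-a')$ values of $x$. So by \eqref{f:energy} and
H\"older's inequality,
$$
    \sum_x\E(R_x,\xi R)=\sum_yr(y)^2r_\xi(y)\le\sum_yr(y)^3,
$$
and \eqref{f:E3} follows from \eqref{f:moments}.
\end{proof}

Next we bound $q$ from above in terms of $W$.

\begin{lemma}\label{l:upper}
Let $f$ be a function as in Corollary \ref{c:functions}. Then
$$
    \sum_xf(x)q(x)\ll n^{-1/3}L\,\|f\|_{3/2}\,W^{4/3}+\frac{n^4\|f\|_1}{p}.
$$
\end{lemma}

\begin{proof}
For $x\ne0$ we have
$$
    q(x)=\sum_yr^*(y)\,r^*_\xi(x-y)+nr^*(x)+nr^*_\xi(x).
$$
Since $\|r^*\|_{3/2}=\|r_\xi^*\|_{3/2}=W^{2/3}$ and $\|r^*\|_1=\|r^*_\xi\|_1\le n^2$,
Corollary \ref{c:functions} gives the required bound for the contribution of the first term.
By H\"older's inequality and \eqref{f:moments}, the other two terms contribute at most
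$$
    2n\|f\|_{3/2}\|r^*\|_3\ll n^2L^{1/3}\|f\|_{3/2}.
$$
This is admissible, because $W\ge n^2-n$ implies $n^{-1/3}W^{4/3}\gg n^{7/3}$.
\end{proof}

Comparing the two lemmas gives the main step of the proof.

\begin{corollary}\label{c:key}
There is an absolute constant $c\in(0,1/8]$ such that if $K\le cn^{2/3}/L$, then
\begin{equation}\label{f:key}
    W^2\ll\frac{K^2n^5L}{p}.
\end{equation}
\end{corollary}

\begin{proof}
Multiply \eqref{f:lower} by $r(x)^{1/2}$ and sum over $x\ne0$. The Cauchy--Schwarz inequality and
\eqref{f:E3} give
$$
    n^4W^2\ll K^2n^3L\sum_xr^*(x)q(x).
$$
Now Lemma \ref{l:upper} with $f=r^*$ yields
$$
    \frac{nW^2}{K^2L}\ll n^{-1/3}LW^2+\frac{n^6}{p}.
$$
If $c$ is small enough, the first term on the right can be absorbed into the left side.
\end{proof}

\noindent{\bf Remark.}
This already gives the exponent $5/3$ for $n\le p^{3/7}$. Indeed, if $K\le cn^{2/3}/L$, then
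H\"older's inequality, \eqref{f:moments} and \eqref{f:Elower} below show that $W^2\gg n^6/(K^3L)$.
Then \eqref{f:key} implies $K^5\gg np/L^2$.

\medskip

For larger subgroups we need a bound for each individual energy $\E(R_x,\xi R)$. The next lemma is an
asymmetric version of the eigenvalue argument from \cite{Sh}. The set $A$ in it need not be invariant.
Put
$$
    M=n^{7/9}+n^{13/12}p^{-1/6},
$$
and note that the first term is the larger one exactly when $n\le p^{6/11}$.

\begin{lemma}\label{l:eigen}
Let $A\subseteq\f_p$ with $n^{1/3}\le|A|\le\min\{n,p^{1/2}\}$. Then
$$
    \E(A,\xi R)\ll L^{2/3}M|A|^{5/3}.
$$
\end{lemma}

\begin{proof}
Replacing $A$ by $\xi^{-1}A$, we may assume that $\xi=1$. Let $T$ be the symmetric matrix
$(r^*(a-a'))_{a,a'\in A}$, and let $\lambda\ge0$ be its largest eigenvalue. The sum of the entries of
$T$ is at most $\lambda|A|$, so by \eqref{f:energy}
\begin{equation}\label{f:Elambda}
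    \E(A,R)\le|A|(n+\lambda).
\end{equation}
The matrix $T+nI$ is the Gram matrix of the indicator functions of the sets $R+a$, $a\in A$. Hence all
eigenvalues $\lambda_j$ of $T$ are at least $-n$, and
\begin{equation}\label{f:trace}
    \lambda^3\le\sum_j\lambda_j^2(\lambda_j+n)=\tr T^3+n\tr T^2.
\end{equation}
The entries of $T$ are $O(n^{2/3})$ by \eqref{f:moments}, so $\tr T^2\ll n^{2/3}\lambda|A|$.

To estimate $\tr T^3$, put
$$
    F(x,y)=r^*(x)r^*(y)r^*(x+y),\qquad C(x,y)=|\{a\in A:a+x,\ a+x+y\in A\}|.
$$
Since $F(\rho x,\rho y)=F(x,y)$ for $\rho\in R$, we have
$$
    \tr T^3=\sum_{x\ne0,\,y}F(x,y)C(x,y)
    =\sum_{x\ne0,\,y}F(x,y)\cdot\frac1n\sum_{\rho\in R}C(\rho x,\rho y).
$$
The Cauchy--Schwarz inequality gives
$$
    (\tr T^3)^2\le\sum_{x,y}F(x,y)^2\cdot
    \frac1n\sum_{\rho\in R}\ \sum_{x\ne0,\,y}C(x,y)C(\rho x,\rho y).
$$
The last double sum counts ordered triples of points of $A\times A$ that lie on a line with slope in
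$R$ and whose first two points are distinct. By Lemma \ref{l:collinear} it is $O(|A|^4L)$.
Corollary \ref{c:functions} with $f=g=h=(r^*)^2$, together with \eqref{f:moments}, gives
$$
    \sum_{x,y}F(x,y)^2\ll n^{-1/3}L(n^3L)^2+n^{15/2}/p\ll nL^3M^6.
$$
Thus $\tr T^3\ll L^2M^3|A|^2$, and \eqref{f:trace} implies
$$
    \lambda\ll L^{2/3}M|A|^{2/3}+n^{5/6}|A|^{1/2}.
$$
Since $|A|\ge n^{1/3}$, both $n$ and $n^{5/6}|A|^{1/2}$ are at most $n^{7/9}|A|^{2/3}$. The lemma now
follows from \eqref{f:Elambda}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

We keep the notation of the previous section. We may assume that $n$ exceeds a suitable absolute
constant. We may also assume that $K\le cn^{2/3}/L$, since otherwise there is nothing to prove.
Then \eqref{f:key} holds, and $\tau_0:=n/(8K)\ge n^{1/3}$. By a \emph{level set} we mean a set
$$
    D=\{x\ne0:\tau\le r(x)<2\tau\},\qquad\text{where }\tau=2^j\tau_0,\ j\ge0.
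$$
The level sets are invariant, and $O(L)$ of them are nonempty. The remaining $x$ satisfy
\begin{equation}\label{f:small}
    \sum_{x\,:\,r(x)<\tau_0}r(x)^2\le\tau_0n^2=\frac{n^3}{8K}.
\end{equation}
Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{f:Elower}
    \sum_{x\ne0}r(x)^2\ge\sum_{x\ne0}r(x)r_\xi(x)=\E(R,\xi R)-n^2
    \ge\frac{n^3}{K}-n^2\ge\frac{n^3}{2K}.
\end{equation}
Hence some level set satisfies
\begin{equation}\label{f:D}
    \tau^2|D|\gg\frac{n^3}{KL}.
\end{equation}

Let $D$ be any level set with this property, and put $\Sigma=\sum_{x\in D}q(x)$. Applying
Lemma \ref{l:upper} to the indicator function of $D$, we get
\begin{equation}\label{f:Sigma}
    \Sigma\ll n^{-1/3}L|D|^{2/3}W^{4/3}+\frac{n^4|D|}{p}.
\end{equation}
Suppose first that the second term in \eqref{f:Sigma} is the larger one. Sum \eqref{f:lower} over
$x\in D$. By the Cauchy--Schwarz inequality, \eqref{f:E3} and \eqref{f:D},
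$$
    \Sigma\gg\frac{n\tau^2|D|^2}{K^2L}\gg\frac{n^4|D|}{K^3L^2}.
$$
So $K\gg p^{1/3}L^{-2/3}$, and the required bound holds.

Suppose now that the first term in \eqref{f:Sigma} is the larger one. For $x\in D$ we have
$n^{1/3}\le|R_x|\ll n^{2/3}\le p^{4/9}$, so Lemma \ref{l:eigen} applies to $A=R_x$. Together with
\eqref{f:lower} it gives $q(x)\gg n^4\tau^{1/3}/(K^2ML^{2/3})$. Therefore
$$
    \frac{n^4\tau^{1/3}|D|}{K^2ML^{2/3}}\ll n^{-1/3}L|D|^{2/3}W^{4/3}.
$$
Cubing this and inserting \eqref{f:key}, we obtain
\begin{equation}\label{f:final}
    n^3p^2\,\tau|D|\ll K^{10}M^3L^7.
\end{equation}
It remains to bound $\tau|D|$ from below.

By \eqref{f:D} and \eqref{f:levels},
$$
    \tau|D|=\frac{(\tau^2|D|)^2}{\tau^3|D|}\gg\frac{n^3}{K^2L^2},
$$
so \eqref{f:final} gives $K^{12}\gg n^6p^2M^{-3}L^{-9}$. If $n\le p^{6/11}$, then $M\ll n^{7/9}$ and
$$
    K\gg n^{11/36}p^{1/6}L^{-3/4}.
$$
If $n>p^{6/11}$, then $M\ll n^{13/12}p^{-1/6}$ and
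$$
    K^{12}\gg n^{11/4}p^{5/2}L^{-9}\ge p^4L^{-9}.
$$
This proves \eqref{f:main}. It also proves \eqref{f:main+} for $n>p^{6/11}$, because in that range the
minimum in \eqref{f:main} equals $np^{1/3}$.

Finally, let $\xi=1$ and $n\le p^{6/11}$. In this case we can choose $D$ more carefully. For a solution
of $a+b=a'+b'$ in $R$, put $x=a'-a$ and $y=b'-a$. There are at least $n^3/K-2n^2\ge n^3/(2K)$ solutions
with $xy\ne0$. Exchanging $a'$ and $b'$ exchanges $x$ and $y$, so at least half of them have
$r(y)\ge r(x)$. The solutions with a given $x$ correspond to the pairs $(a,b')\in R_x\times R_x$.
Hence, by \eqref{f:small}, there is a level set $D$ for which $\gg n^3/(KL)$ solutions satisfy
$x\in D$ and $r(y)\ge\tau$.

A fixed $x\in D$ accounts for at most $4\tau^2$ of these solutions. So \eqref{f:D} holds, and as above
we may assume \eqref{f:final}. By \eqref{f:energy} and Lemma \ref{l:eigen}, a fixed $x\in D$ also
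accounts for at most $\E(R_x,R)/\tau\ll L^{2/3}M\tau^{2/3}$ of them. Combining the two bounds, we get
$$
    \frac{n^3}{KL}\ll|D|\,(\tau^2)^{1/4}\big(L^{2/3}M\tau^{2/3}\big)^{3/4}=L^{1/2}M^{3/4}\,\tau|D|.
$$
Now \eqref{f:final} and $M\ll n^{7/9}$ give
$$
    K^{11}\gg n^6p^2M^{-15/4}L^{-17/2}\gg n^{37/12}p^2L^{-17/2}.
$$
Thus $K\gg n^{37/132}p^{2/11}/L$, which proves \eqref{f:main+}. \hfill$\Box$

\bigskip

For differences the logarithm can be removed. We follow the proof of \eqref{f:SV} given in
\cite{MRSS}, but require one side of each triangle to be an unpopular difference.

\begin{theorem}\label{t:diff}
Let $R\subseteq\f_p^*$ be a multiplicative subgroup with $|R|\le p^{1/2}$. Then
$|R-R|\gg|R|^{5/3}$.
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Put $S=(R-R)\setminus\{0\}$ and $m=|S|$. Let $\tau$ be a median of
the $n-1$ numbers $r(a-b)$, $a\in R\setminus\{b\}$. By invariance, this list of numbers is the same for
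all $b\in R$. Put
$$
    P=\{x\in S:r(x)\ge\tau\},\qquad Q=\{x\in S:r(x)\le\tau\}.
$$
Then $|P|\le n^2/\tau$ and $m\ge|Q|\ge n(n-1)/(2\tau)$. So we may assume that $\tau=\mu n^{1/3}$ with
$\mu>1$.

There are $\gg n^3$ triples $(a,b,d)\in R^3$ with $a-b\in Q$, $b-d\in P$ and $a\ne d$. Each of them
gives a solution $(a-b,\,b-d,\,a-d)$ counted by $N(S,P,S)$. Two triples give the same solution exactly
when they differ by a vector $(e,e,e)$. So the number of such pairs of triples is at most
$\sum_er(e)w(e)$, where $w(e)$ is the number of pairs $(a,b)\in R_e\times R_e$ with $a-b\in Q$.
Observe that
$$
    w(e)\le r(e)^2,\qquad \sum_ew(e)=\sum_{x\in Q}r(x)^2\le\tau n^2.
$$
Hence $e=0$ and the $e$ with $r(e)\le n/\tau$ contribute at most $2n^3$. For all other $e$ we have
$n/\tau<r(e)\ll n^{2/3}$. These values fall into $O(\log2\mu)$ dyadic ranges, and each range
contributes $O(n^3)$ by \eqref{f:levels}. The Cauchy--Schwarz inequality and Lemma \ref{l:sets} now
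give
$$
    \frac{n^3}{\log2\mu}\ll N(S,P,S)\ll
    \frac{n^{7/9}m^{4/3}}{\mu^{2/3}}+\frac{n^{5/3}m^2}{\mu p}.
$$
Since $\log2\mu\ll\mu^{2/3}$ and $p\ge n^2$, we get $m\gg n^{5/3}$ whichever term dominates.
\end{proof}

\end{document}
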